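\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\gothq}{\mathfrak{q}}
\newcommand{\goths}{\mathfrak{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
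\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\chi_{\mathrm{cycl}}}
\newcommand{\Rps}{R^{\mathrm{ps}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Components of wildly ramified crystabelline deformation rings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar\rho$ be a reducible two-dimensional mod $p$ representation of
$\Gal(\bar\QQ_p/\QQ_p)$. For $p\geq11$ and very generic $\bar\rho$, An proved that
every irreducible component of a potentially crystalline deformation ring of
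wildly ramified principal series type has Breuil--M\'ezard multiplicity one or two.
That proof rests on the local ghost theorem and on the Breuil--M\'ezard conjecture.
We give a short proof that uses neither. We compute the leading term of $U_p$ on
the Pa\v{s}k\=unas modules of two companion Serre weights, and show that each slope
is isolated by a nonzero principal minor for one of the two weights. The argument
applies to all generic $\bar\rho$ with $p\geq5$, and gives a presentation of each
component.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a prime $p\geq5$. The Breuil--M\'ezard conjecture \cite{BM}, now a theorem,
computes the Hilbert--Samuel multiplicity of the special fiber of a two-dimensional
potentially crystalline deformation ring of $\Gal(\bar\QQ_p/\QQ_p)$. It does not
say how much each irreducible component contributes. An \cite{An} recently found
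these contributions for wildly ramified principal series types, as an application
of the local ghost theorem of Liu--Truong--Xiao--Zhao \cite{LTXZ1,LTXZ2}.

The purpose of this paper is to prove An's theorem directly. In place of the ghost
theorem we use a computation with polynomials over a finite field and a property
of projective representations of $\GL_2(\FF_p)$.

\subsection{Potentially crystalline deformation rings}
Let $E$ be a finite extension of $\QQ_p$, with integers $\calO$, uniformizer
$\varpi$ and residue field $\FF$. As in \cite{An}, the cyclotomic character $\cyc$
has Hodge--Tate weight $-1$, and $\omega$ is its reduction. Fix integers
$\bw=(k_1,k_2)$ with $k_1<k_2$, an inertial type $\tau$, and a continuous character
$\psi:G_{\QQ_p}\to\calO^\times$ equal to $\cyc^{-k_1-k_2-1}\det\tau$ on inertia.
For $\bar\rho:G_{\QQ_p}\to\GL_2(\FF)$, let $R_{\bar\rho}^{\square,\psi}$ be the
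framed deformation ring with determinant $\psi\cyc$. Kisin \cite{Kis} defined a
reduced $\calO$-flat quotient $R_{\bar\rho}^{\square,\psi}(\bw,\tau)$ whose points
over finite extensions of $E$ are the lifts \emph{of type} $(\bw,\tau,\psi)$, that
is, those which are potentially crystalline with weights $\bw$ and inertial type
$\tau$. If $R$ is this ring and $\gothp\in\Min(R)$ is a minimal prime, we put
$R(\gothp):=R/\gothp$. The \emph{Breuil--M\'ezard multiplicity} of this component is
the Hilbert--Samuel multiplicity $e(R(\gothp)/\varpi)$.

\subsection{Statement of the results}
We work under the following two hypotheses.

\begin{definition}\label{def-generic}
We say that $\bar\rho$ is \emph{reducible and generic} if it is an extension of
$\bar\chi_2$ by $\bar\chi_1$, where
\[
\bar\chi_1=\unr(\bar\beta_1)\omega^{a+b+1},\qquad
\bar\chi_2=\unr(\bar\beta_2)\omega^{b},\qquad
\bar\beta_1,\bar\beta_2\in\FF^\times,\quad 1\leq a\leq p-4.
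\]
We say that $\tau$ is a \emph{wildly ramified principal series type} if
$\tau=\theta_1\oplus\theta_2$ for finite order characters
$\theta_j:\ZZ_p^\times\to E^\times$ such that $\theta_1\theta_2^{-1}$ has conductor
$p^m$ with $m\geq2$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $p\geq5$, let $\bar\rho$ be reducible and generic, and let $\tau$ be a wildly
ramified principal series type. Let $\gothp$ be a minimal prime of
$R=R_{\bar\rho}^{\square,\psi}(\bw,\tau)$. Then the representations attached to the
closed points of $\Spec R(\gothp)[1/p]$ are either all reducible or all
irreducible. Moreover:
\begin{enumerate}
\item If $\bar\rho$ is non-split, or if these representations are reducible, then
\[
R(\gothp)\simeq\calO\ps{T_1,\dots,T_4}\qquad\text{and}\qquad e(R(\gothp)/\varpi)=1.
\]
\item If $\bar\rho$ is split and these representations are irreducible, then for
some $l\geq1$,
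\[
R(\gothp)\simeq\calO\ps{T_1,\dots,T_5}/(T_1T_2-\varpi^l)
\qquad\text{and}\qquad e(R(\gothp)/\varpi)=2.
\]
\end{enumerate}
\end{theorem}

For $p\geq11$ and $2\leq a\leq p-5$, the dichotomy and the multiplicities are the
main theorem of \cite{An}. We also recover the description of the set of components
in \cite[Theorems~4.2 and~4.4]{An}. Slopes are defined in \S~\ref{subsec-points}.

\begin{corollary}\label{cor-main}
In the situation of Theorem~\ref{thm-main}, the slope is constant on the generic
fiber of each component, and different components have different slopes. If
$\bar\rho$ is non-split, then $\#\Min(R)=e(R/\varpi)$. If $\bar\rho$ is split, then
$2\#\Min(R)-e(R/\varpi)$ is the number of elements of $\{0,k_2-k_1\}$ that occur as
slopes.
\end{corollary}

\begin{remark}
The proof in \cite{An} is a comparison of two counts. The ghost theorem,
transferred to trianguline deformation spaces in \cite[\S~7]{LTXZ2}, lists the
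slopes. The Breuil--M\'ezard formula gives $e(R/\varpi)$. The two numbers are then
matched case by case, and a second count treats split $\bar\rho$.
Bao--Bergdall--Levin \cite{BBL} study crystalline components by relating their
multiplicities to ranks of Pa\v{s}k\=unas modules; see
\cite[Remark~5.4.9]{BBL} for the comparison with \cite{An}. They too obtain the
slopes from the ghost theorem. For extensions of that theorem beyond the very
generic range, see \cite{Wang}.

We use no ghost series, trianguline space or Breuil--M\'ezard formula, and we do
not count slopes. Our inputs from the theory of deformation rings and from the
$p$-adic Langlands correspondence are Theorems~\ref{thm-rings}
and~\ref{thm-modules}. The proof in \cite{An} depends on the same results, directly
or through \cite[\S~7]{LTXZ2}.
\end{remark}

\subsection{Overview of the proof}
The two non-split extensions formed from $\bar\chi_1$ and $\bar\chi_2$ have
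companion Serre weights $\sigma_1$ and $\sigma_2$, and the same deformation ring
$\Rps$. Each has a Pa\v{s}k\=unas module $M_i$, on which $\Rps$ and
$\GL_2(\QQ_p)$ act. It comes with a map $S=\calO\ps{u}\to\Rps$. An irreducible
representation of type $(\bw,\tau,\psi)$ gives a $U_p$-eigenvector in the duals of
\emph{both} modules, with the same eigenvalue. There are three steps.
\begin{enumerate}
\item This eigenvalue is an eigenvalue of a specialization of a finite matrix
\[
B\cdot\diag\bigl(w^{\,n-\lfloor n/p\rfloor}\bigr),
\]
where $w\in\calO$ has valuation $1/(p^{m-2}(p-1))$, the index $n$ runs through two
classes modulo $p-1$, and $B$ has entries in $S$. The reduction $\bar B$ is given by
a closed formula (Proposition~\ref{prop-matrix}).
\item For $0\leq r<p$, the principal minor of $\bar B$ on the indices $n<pq+r$ is
nonzero unless a certain character of $\FF_p^\times$, independent of $r$ and $i$,
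occurs in $\sigma_i^\vee$ (Proposition~\ref{prop-minor}). \emph{No character occurs
in both $\sigma_1^\vee$ and $\sigma_2^\vee$.} Given a slope, we can therefore choose
$i$ so that the relevant minor is nonzero.
\item Hensel's lemma now places all irreducible points of that slope in the support
of a module of rank at most one over $S$ (Proposition~\ref{prop-rank-one}). It
follows that the image of $\Rps$ in any component is $\calO\ps{u}$. This gives the
split and non-split cases together.
\end{enumerate}

Several ingredients come from earlier work. The exponents $n-\lfloor n/p\rfloor$ are
those of the halo estimate of Liu--Wan--Xiao \cite{LWX}, and deriving them from a
filtration on an Iwasawa algebra is close to the approach of Johansson--Newton
\cite{JN}. The use of $M_i$ as a family over $S$ follows \cite{HP,LTXZ2}. That
companion weights have the same nonzero ghost slopes is shown in
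\cite[\S~2]{LTXZ2}. The passage from a slope of multiplicity one to a smooth
component, and the equation $T_1T_2=\varpi^l$, appear for crystalline rings in
\cite[Theorems~5.3.3 and~5.5.1]{BBL}. The comparison of split and non-split rings
through $\Rps$ is due to Hu--Tan \cite{HT} and Pa\v{s}k\=unas \cite{Pa17}. Our
contribution is the formula for $\bar B$ and step (2).

\subsection*{Notation}
We write $G_{\QQ_p}=\Gal(\bar\QQ_p/\QQ_p)$ and take $v_p(p)=1$. Characters of
$G_{\QQ_p}$ are viewed as characters of $\QQ_p^\times$, with $\cyc(y)=y|y|$. Put
$G=\GL_2(\QQ_p)$ and $K=\GL_2(\ZZ_p)$, let $B^-\subset G$ be the lower triangular
subgroup, and set
\[
\gamma^+_y=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
\gamma^-_y=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
d(y)=\begin{pmatrix}1&0\\0&y\end{pmatrix},\qquad t=d(p).
\]
Let $\Delta\simeq\FF_p^\times$ be the group of roots of unity in $\ZZ_p$. It acts on
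representations of $K$ through $d$. We identify its $\FF$-valued and $\calO$-valued
characters, and write $\omega$ for the tautological one. Finally,
$\lambda(n):=n-\lfloor n/p\rfloor$ for integers $n\geq0$.

\section{Deformation rings and Pa\v{s}k\=unas modules}
In this section, we state the results that we quote, and attach a
$U_p$-eigenvector to each irreducible representation of type $(\bw,\tau,\psi)$
(Lemma~\ref{lem-eigenvector}). From now on $\bar\chi_1$, $\bar\chi_2$ and $\tau$ are
as in Definition~\ref{def-generic}. We assume that
$\bar\psi\omega=\bar\chi_1\bar\chi_2$, since otherwise there are no lifts.

\subsection{The pseudo-deformation ring}
Let $\bar\rho_0=\bar\chi_1\oplus\bar\chi_2$. For $i=1,2$, let $\bar\rho_i$ be the
unique non-split extension with subrepresentation $\bar\chi_i$ and quotient
$\bar\chi_{3-i}$. Let $\Rps$ be the universal deformation ring of the
pseudo-character $\bar\chi_1+\bar\chi_2$ with determinant $\psi\cyc$. The trace makes
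each $R_{\bar\rho_i}^{\square,\psi}$ an $\Rps$-algebra.

\begin{theorem}\label{thm-rings}
There is an element $c$ of the maximal ideal of $\Rps$ such that the following hold.
\begin{enumerate}
\item The ideal $(c)$ cuts out the reducible pseudo-characters. The rule
$\kappa\mapsto\kappa+\psi\cyc\kappa^{-1}$ identifies $\Rps/(c)$ with the universal
deformation ring of $\bar\chi_i$, for either $i$.
\item There are isomorphisms of $\Rps$-algebras
\[
R_{\bar\rho_i}^{\square,\psi}\simeq\Rps\ps{T_1,T_2,T_3}\quad(i=1,2),\qquad
R_{\bar\rho_0}^{\square,\psi}\simeq\Rps\ps{T_1,\dots,T_4}/(T_1T_2-c).
\]
\item For $i=0,1,2$, every irreducible component of
$R_{\bar\rho_i}^{\square,\psi}(\bw,\tau)$ has dimension $5$, and
$R_{\bar\rho_i}^{\square,\psi}(\bw,\tau)[1/p]$ is regular. In particular, distinct
components do not meet in characteristic zero.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Propositions~3.6 and~3.8, \S~5, Remark~7.4]{Pa17}; see
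also \cite[\S~3]{HT}. Part (3) is \cite[Theorem~3.3.8]{Kis}, with the determinant
fixed.

\subsection{Crystabelline points and their slopes}\label{subsec-points}
A \emph{crystabelline point} is a homomorphism $x:\Rps\to\calO_{E'}$, with $E'/E$
finite, given by the trace of a representation $\rho:G_{\QQ_p}\to\GL_2(E')$ of type
$(\bw,\tau,\psi)$. We also regard $x$ as a point of $\Spec\Rps$. We call $x$
reducible or irreducible according as $\rho$ is. By Theorem~\ref{thm-rings}(1),
$\rho$ is reducible if $x(c)=0$ and absolutely irreducible otherwise.

Let $\alpha_j$ be the Frobenius eigenvalue on the line of
$\mathbb D_{\mathrm{pcrys}}(\rho)$ where inertia acts by $\theta_j$. Following
\cite{An}, the \emph{slope} of $x$, or of $\rho$, is
\[
\goths(x):=k_2-v_p(\alpha_1).
\]
Weak admissibility gives $v_p(\alpha_j)\geq k_1$ and
$v_p(\alpha_1\alpha_2)=k_1+k_2$. If $v_p(\alpha_j)=k_1$, then the $\theta_j$-line is
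itself weakly admissible. Hence
\begin{equation}\label{eq-range}
0<\goths(x)<k_2-k_1\qquad\text{if $x$ is irreducible.}
\end{equation}

\subsection{Pa\v{s}k\=unas modules}
The Serre weights of $\bar\rho_1$ and $\bar\rho_2$ are
\[
\sigma_1=\Sym^a\FF^2\otimes{\det}^b,\qquad
\sigma_2=\Sym^{p-3-a}\FF^2\otimes{\det}^{a+b+1}.
\]
The characters of $\Delta$ on $\sigma_1$ are $\omega^b,\dots,\omega^{a+b}$, and those
on $\sigma_2$ are $\omega^{a+b+1},\dots,\omega^{b+p-2}$. Passing to duals, we see that
\begin{equation}\label{eq-disjoint}
\text{no character of $\Delta$ occurs in both $\sigma_1^\vee$ and $\sigma_2^\vee$.}
\end{equation}

\begin{theorem}\label{thm-modules}
For $i=1,2$, there is a compact $\Rps\ps{K}$-module $M_i$ whose $K$-action extends to
a continuous $\Rps$-linear action of $G$ with central character $\psi^{-1}$, and
which has the following properties.
\begin{enumerate}
\item For some $u_i$ in the maximal ideal of $\Rps$, the quotient $M_i/u_iM_i$ is a
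projective envelope of $\sigma_i^\vee$ among compact $\calO\ps{K}$-modules with this
central character.
\item For an irreducible crystabelline point $x:\Rps\to\calO_{E'}$, the
$G$-representation formed by the continuous $\Rps$-linear maps $M_i\to E'$ contains
\begin{equation}\label{eq-alg}
\Ind_{B^-}^G\bigl((\theta_2,\alpha_2)|\cdot|^{-1}\otimes(\theta_1,\alpha_1)\bigr)
\otimes\bigl(\Sym^{k_2-k_1-1}(E')^2\otimes{\det}^{-k_2}\bigr).
\end{equation}
Here the induction is smooth and unnormalized, and $(\theta_j,\alpha_j)$ is the
extension of $\theta_j$ to $\QQ_p^\times$ that sends $p$ to $\alpha_j$.
\end{enumerate}
\end{theorem}

The module $M_i$ is the projective envelope of the dual of a mod $p$ principal
series, and has endomorphism ring $\Rps$; see \cite[\S~8]{Pa13} and
\cite[\S~6.1]{Pa15}. For (1), see \cite[Theorem~5.2]{Pa15} and \cite[\S~3]{HP}. By
\cite[\S\S~4 and~6.1]{Pa15}, the space in (2) is the Banach representation attached
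to $\rho$ by the $p$-adic Langlands correspondence. It contains \eqref{eq-alg} by
\cite{BB} and \cite[Theorem~VI.6.50]{Col}.

\begin{notation}\label{not-operators}
Define $w\in\calO$ and a character $\eps$ of $\Delta$ by
\[
1+w=(\theta_1\theta_2^{-1})(1+p)\cdot(1+p)^{k_1+1-k_2},\qquad
\eps=\theta_1^{-1}|_\Delta\cdot\omega^{k_2}.
\]
Since $(\theta_1\theta_2^{-1})(1+p)$ is a root of unity of order $p^{m-1}>1$, we have
\begin{equation}\label{eq-w}
v_p(w)=\frac{1}{p^{m-2}(p-1)},\qquad\text{and so}\qquad p\in w^2\calO.
\end{equation}
Consider the operators
\[
\se=\gamma^+_p-1,\qquad \sh=\diag\bigl(1+p,(1+p)^{-1}\bigr)-1,\qquad
\sff=\gamma^-_p-1,\qquad U=\sum_{y\in\Delta\cup\{0\}}\gamma^+_y\,t.
\]
For $M=M_i$, define a closed $\Rps$-submodule
\[
M':=\se M+(\sh-w)M+\sum_{\delta\in\Delta}\bigl(d(\delta)-\eps(\delta)\bigr)M
+(\gamma^-_{p^{m-1}}-1)^{k_2-k_1}M.
\]
\end{notation}

\begin{lemma}\label{lem-eigenvector}
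Let $x:\Rps\to\calO_{E'}$ be an irreducible crystabelline point, and put
$\alpha_x=p^{k_2}\alpha_1^{-1}$, so that $v_p(\alpha_x)=\goths(x)$. For each
$i\in\{1,2\}$, there is a nonzero $\Rps$-linear map $\ell:M_i\to E'$ that vanishes on
$M_i'$ and satisfies $\ell\circ U=\alpha_x\ell$.
\end{lemma}

\begin{proof}
Take $\ell=\ell_{\mathrm{sm}}\otimes\ell_{\mathrm{alg}}$ in \eqref{eq-alg}. Here
$\ell_{\mathrm{alg}}\neq0$ is fixed by all $\gamma^+_y$, and $\ell_{\mathrm{sm}}$ is
the function supported on $B^-\{\gamma^+_y:y\in p\ZZ_p\}$ with value $1$ at these
$\gamma^+_y$. Then $\gamma^+_p$ fixes $\ell$, and $\diag(y,z)\in K$ multiplies it by
$\theta_2(y)\theta_1(z)y^{-k_1-1}z^{-k_2}$. For $y\in p\ZZ_p$ and
$z\in p^{m-1}\ZZ_p$, we have
\[
\gamma^+_y\gamma^-_z=\begin{pmatrix}1+yz&0\\z&(1+yz)^{-1}\end{pmatrix}
\gamma^+_{y/(1+yz)},\qquad \theta_1(1+yz)=\theta_2(1+yz).
\]
So $\gamma^-_z$ fixes $\ell_{\mathrm{sm}}$, and $(\gamma^-_z-1)^{k_2-k_1}$ kills
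$\ell$. Since $\ell\circ g=g^{-1}\ell$, it follows that $\ell$ vanishes on $M_i'$.

The function $\sum_{y\in\Delta\cup\{0\}}\gamma^+_{-y}\ell_{\mathrm{sm}}$ is defined
like $\ell_{\mathrm{sm}}$, with $\ZZ_p$ in place of $p\ZZ_p$. Hence $t^{-1}$ sends it
to $\alpha_1^{-1}\ell_{\mathrm{sm}}$. As
$t^{-1}\ell_{\mathrm{alg}}=p^{k_2}\ell_{\mathrm{alg}}$, we obtain
$\ell\circ U=\alpha_x\ell$.
\end{proof}

\section{Isolating a crystabelline slope}
In this section, we show that the irreducible points of a given slope lie in the
support of a module of rank at most one (Proposition~\ref{prop-rank-one}). We choose
generators in \S~\ref{subsec-generators}, compute the leading term of $U$ in
\S~\ref{subsec-leading}, and study its minors in \S~\ref{subsec-minors}.

Until \S~\ref{subsec-choice}, we fix $i\in\{1,2\}$ and write $M=M_i$. The ring
$S=\calO\ps{u}$, with maximal ideal $\gothm_S$, maps to $\Rps$ by $u\mapsto u_i$.

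\subsection{Generators and a filtration}\label{subsec-generators}
Conjugation by $d(y)$ sends $\gamma^-_z$ to $\gamma^-_{yz}$. By Lubin--Tate theory
\cite{LT}, the multiplicative formal group over $\ZZ_p$ is isomorphic to the formal
group attached to $Z^p+pZ$. So there is a power series
$F=(\gamma^-_1-1)+\cdots$ in $\gamma^-_1-1$, with coefficients in $\ZZ_p$, such that
\[
tFt^{-1}=F^p+pF,\qquad d(\delta)Fd(\delta)^{-1}=\delta F\quad(\delta\in\Delta).
\]
Up to a unit, $(\gamma^-_{p^{m-1}}-1)^{k_2-k_1}$ equals
$\Phi:=(t^{m-1}Ft^{1-m})^{k_2-k_1}$. This is a monic polynomial in $F$ of degree
\[
N:=p^{m-1}(k_2-k_1).
\]
Its roots are $p^{m-1}$-torsion points of the formal group, so they have valuation at
least $v_p(w)$ by \eqref{eq-w}. Thus
\begin{equation}\label{eq-Phi}
\Phi M\subseteq M',\quad\text{and $w^{-N}\Phi$ is a monic polynomial in $F/w$ over
$\calO$.}
\end{equation}

Let $H$ be the kernel of $\SL_2(\ZZ_p)\to\SL_2(\FF_p)$. Let $I\subset\calO\ps{H}$ be
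the ideal generated by $w$ and the augmentation ideal. The submodules $I^nM$ are
closed, are stable under $K$, and tend to zero. By Theorem~\ref{thm-modules}(1),
\[
P:=M/(IM+\gothm_SM)
\]
is the projective envelope of $\sigma_i^\vee$ over $\FF[\GL_2(\FF_p)]$. We write
$\bar\xi\in P$ for the image of $\xi\in M$. As recalled in \S~\ref{subsec-P}, the
space $P$ has dimension $2p$, and $P/FP$ is the sum of two distinct characters
$\eta_1,\eta_2$ of $\Delta$, both of which occur in $\sigma_i^\vee$.

Lift a basis of $P/FP$ to $\Delta$-eigenvectors $\xi_1,\xi_2\in M$ with characters
$\eta_1,\eta_2$. Let $J\subset\SL_2(\ZZ_p)$ be the pro-$p$ group of matrices that are
lower unipotent modulo $p$. By Nakayama's lemma, $\xi_1,\xi_2$ generate $M$ over
$S\ps{J}$. Hence $t\xi_1,t\xi_2$ generate $M$ over $S\ps{tJt^{-1}}$, and $tJt^{-1}$
consists of the matrices in $\SL_2(\ZZ_p)$ that are upper unipotent modulo $p$.
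Counting dimensions, we obtain two bases of $P$:
\begin{equation}\label{eq-bases}
\{F^r\bar\xi_j: 0\leq r<p,\ j=1,2\}\qquad\text{and}\qquad
\{\gamma^+_y\,\overline{t\xi_j}: y\in\FF_p,\ j=1,2\}.
\end{equation}

\begin{lemma}\label{lem-filtration}
Let $\xi\in M$.
\begin{enumerate}
\item The elements $\se$, $\sh-w$, $\sff$, $w$ generate $I$ as a right ideal. A
product of $n$ of them sends $\xi$ into $M'+I^{n+1}M$ if one of its factors is $\se$
or $\sh-w$.
\item For $y\in\ZZ_p$, we have
$\gamma^+_y(tFt^{-1})\gamma^+_{-y}\equiv\sff+y\sh-y^2\se\pmod{I^2}$.
\item For $q\geq0$, we have $F^{pq}\xi\equiv\sff^q\xi\pmod{I^{q+1}M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ is topologically generated by $1+\se$, $1+\sh$ and $1+\sff$, which
gives the generators of $I$. The $p$th powers in $H$ form the second congruence
subgroup $H^p$, and $H/H^p=\mathfrak{sl}_2(\FF_p)$. For $g\in H$ we have
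$g^p-1\in pI+I^p\subseteq I^3$, by \eqref{eq-w}. Commutators in $H$ lie in $H^p$, so
the four generators commute modulo $I^3$. Modulo $I^{n+1}$, we may therefore move a
factor $\se$ or $\sh-w$ to the left of the product. This proves (1).

The map $g\mapsto g-1$ induces a homomorphism $H/H^p\to I/I^2$, and
$tFt^{-1}\equiv\sff\pmod{I^2}$. So (2) follows from
\[
\gamma^+_y\begin{pmatrix}0&0\\1&0\end{pmatrix}\gamma^+_{-y}
=\begin{pmatrix}y&-y^2\\1&-y\end{pmatrix}.
\]
For (3), write $F^p=tFt^{-1}-pF$, and note that $pF$ maps $I^nM$ into $I^{n+2}M$.
\end{proof}

\subsection{The leading term of $U$}\label{subsec-leading}
Let $\calN$ be the set of integers $n\geq0$ with
$\eps\omega^{-n}\in\{\eta_1,\eta_2\}$, and put $\calN_{<k}=\calN\cap[0,k)$. For
$n\in\calN$, define $j(n)$ by $\eps=\omega^n\eta_{j(n)}$. Writing $n=pq+r$ with
$0\leq r<p$, set
\[
b_n:=w^{-q}F^n\xi_{j(n)}\in M[1/p],\qquad
\by_n:=Y^q\otimes F^r\bar\xi_{j(n)}\in\FF[Y]\otimes_\FF P.
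\]
Let $\Delta$ act on the variable $Y$ by $\omega$. Since $n\equiv q+r\pmod{p-1}$, the
$\by_n$ form a basis of the $\eps$-eigenspace of $\FF[Y]\otimes P$. We define a matrix
$\bar B=(\bar B_{\nu,n})_{\nu,n\in\calN}$ over $\FF$ by
\begin{equation}\label{eq-Bbar}
\sum_{y\in\FF_p}(Y+y)^n\otimes\gamma^+_y\,\overline{t\xi_{j(n)}}
=\sum_{\nu\in\calN}\bar B_{\nu,n}\,\by_\nu .
\end{equation}
The left side lies in the $\eps$-eigenspace because
$d(\delta)\gamma^+_y=\gamma^+_{y/\delta}d(\delta)$. Let
$\pr:M[1/p]\to(M/M')[1/p]$ be the projection.

\begin{proposition}\label{prop-matrix}
The $S$-module $M/M'$ is generated by the $F^n\xi_{j(n)}$ with $n\in\calN_{<N}$.
There is a matrix $B$ over $S$, indexed by $\calN_{<N}$ and lifting the corresponding
block of $\bar B$, such that
\[
\pr(Ub_n)=w^{\lambda(n)}\sum_{\nu\in\calN_{<N}}B_{\nu,n}\pr(b_\nu)
\qquad(n\in\calN_{<N}).
\]
\end{proposition}

\begin{proof}
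\emph{Step 1: generators.} The Iwahori decomposition of $J$ gives
\[
S\ps{J}=\se S\ps{J}+(\sh-w)S\ps{J}+S\ps{F}.
\]
After division by $\Phi$, we see that the $F^n\xi_j$ with $n<N$ generate $M/M'$. For
any $n$, the vector $F^n\xi_j$ has $\Delta$-character $\omega^n\eta_j$, so it lies in
$M'$ unless $n\in\calN$ and $j=j(n)$. This proves the first assertion.

Let $L$ be the $S$-span of the $\pr(b_\nu)$ with $\nu\in\calN_{<N}$. We claim that
\begin{equation}\label{eq-tail}
\pr(b_n)\in wL\qquad\text{for $n\in\calN$ with $n\geq N$.}
\end{equation}
Indeed, $b_n=w^{\lambda(n)}(F/w)^n\xi_{j(n)}$. By \eqref{eq-Phi}, $\pr(b_n)$ is an
$\calO$-linear combination of the $w^{\lambda(n)-\lambda(\nu)}\pr(b_\nu)$ with
$\nu<N$ and $\nu\equiv n\pmod{p-1}$. For these $\nu$ we have $n-\nu\geq p-1$, so
$\lambda(n)>\lambda(\nu)$.

\emph{Step 2: the filtration.} We show that
\begin{equation}\label{eq-fil}
\pr(I^nM)\subseteq w^nL\qquad(n\geq0).
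\end{equation}
By Nakayama's lemma, the $F^r\xi_j$ with $r<p$ generate $M/IM$ over $S$. By
Lemma~\ref{lem-filtration}(1) and (3), every element of $I^nM$ is then congruent
modulo $M'+I^{n+1}M$ to an $S$-linear combination of the
$w^{n-q}F^{pq+r}\xi_j$ with $q\leq n$ and $r<p$. By Step~1, these project into
$w^nL$. Thus $\pr(I^nM)\subseteq w^nL+\pr(I^{n'}M)$ for $n'=n+1$, and by iteration
for all $n'>n$. The preimage of $w^nL$ in $M$ is closed, since $M/M'$ is finite over
$S$. Letting $n'\to\infty$ gives \eqref{eq-fil}.

By \eqref{eq-fil}, there is a well-defined linear map
\[
\pi:\FF[Y]\otimes P\longrightarrow L/\gothm_SL,\qquad
Y^q\otimes\bar\xi\longmapsto\pr(w^{-q}\sff^q\xi).
\]
By Lemma~\ref{lem-filtration}(3), it sends $\by_\nu$ to the class of $\pr(b_\nu)$.
This class is zero for $\nu\geq N$, by \eqref{eq-tail}.

\emph{Step 3: the operator $U$.} Lemma~\ref{lem-filtration}(2) and (1) give
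\[
UF^n\xi_j=\sum_y\bigl(\gamma^+_y\,tFt^{-1}\,\gamma^+_{-y}\bigr)^n\gamma^+_yt\xi_j
\equiv\sum_y(\sff+yw)^n\gamma^+_yt\xi_j\pmod{M'+I^{n+1}M}.
\]
Hence $w^{-\lambda(n)}\pr(Ub_n)=w^{-n}\pr(UF^n\xi_{j(n)})$ lies in $L$, and its class
modulo $\gothm_SL$ is the image of \eqref{eq-Bbar} under $\pi$. It can therefore be
written as $\sum_{\nu\in\calN_{<N}}B_{\nu,n}\pr(b_\nu)$ with $B_{\nu,n}\in S$ lifting
$\bar B_{\nu,n}$.
\end{proof}

\subsection{Principal minors}\label{subsec-minors}
Formula \eqref{eq-Bbar} says that $\bar B$ sends a pair of polynomials to their Taylor
expansions at the points of $\FF_p$, up to the change of basis in \eqref{eq-bases}.
This makes its minors easy to analyze. By convention, the empty determinant is $1$.

\begin{proposition}\label{prop-minor}
Let $q\geq0$, and assume that $\eps\omega^{-q}$ does not occur in $\sigma_i^\vee$.
Then for $0\leq r<p$, the principal minor of $\bar B$ indexed by $\calN_{<pq+r}$ is
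nonzero.
\end{proposition}

\begin{proof}
Let $(c_n)$ be in the kernel of this block. For $j=1,2$, put
$g_j(Z)=\sum_{j(n)=j}c_nZ^n$, a polynomial of degree less than $pq+r$. By
\eqref{eq-Bbar}, the element
\[
\sum_{j,y}g_j(Y+y)\otimes\gamma^+_y\,\overline{t\xi_j}
\]
is a linear combination of the $\by_\nu$ with $\nu\geq pq+r$. Modulo $Y^{q+1}$, it
therefore equals $Y^q\otimes v$ for some $v\in F^rP=(\gamma^-_1-1)^rP$ on which
$\Delta$ acts by $\eps\omega^{-q}$.

Since the $\gamma^+_y\,\overline{t\xi_j}$ form a basis of $P$, each $g_j$ vanishes to
order at least $q$ at every $y\in\FF_p$. So $g_j=(Z-Z^p)^qh_j$ with $\deg h_j<r$, and
\[
v=\sum_{j,y}h_j(y)\,\gamma^+_y\,\overline{t\xi_j}.
\]
Applying $\gamma^+_1-1$ replaces $h_j(Z)$ by $h_j(Z-1)-h_j(Z)$, which lowers the
degree. Thus $(\gamma^+_1-1)^rv=0$. By Lemma~\ref{lem-P} and our assumption, $v=0$.
Then $h_j$ vanishes on $\FF_p$ and has degree less than $p$, so $h_j=0$. Hence all
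$c_n$ are zero.
\end{proof}

\subsection{Choosing the Serre weight}\label{subsec-choice}
We now let $i$ depend on the slope. The \emph{rank} of an $S$-module $W$ is the
dimension of $W\otimes_S\Frac S$.

\begin{proposition}\label{prop-rank-one}
The irreducible crystabelline points have only finitely many slopes. For each such
slope $\goths$, there are an index $i\in\{1,2\}$ and an $\Rps$-module $W_\goths$ such
that:
\begin{enumerate}
\item $W_\goths$ is finite of rank at most one over $S$, acting through
$u\mapsto u_i$;
\item the support of $W_\goths$ contains all irreducible crystabelline points of slope
$\goths$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\goths$ be the slope of an irreducible crystabelline point, and put
$s=\goths/v_p(w)$. By \eqref{eq-range} and \eqref{eq-w}, we have $0<s<(p-1)N/p$. Set
\[
q=\lfloor s/(p-1)\rfloor,\qquad r=\lceil s\rceil-(p-1)q.
\]
Then $0\leq r<p$, $pq+r<N$, and $\lambda(pq+r)=\lceil s\rceil$. By
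\eqref{eq-disjoint}, we can choose $i$ so that $\eps\omega^{-q}$ does not occur in
$\sigma_i^\vee$. We apply the preceding results to $M=M_i$. Note that $pq\notin\calN$,
since $\eta_1$ and $\eta_2$ occur in $\sigma_i^\vee$.

Consider the sets
\[
\calN^-=\{n\in\calN_{<N}:\lambda(n)<s\}\ \subseteq\ \calN_{<pq+r}\ \subseteq\
\calN^+=\{n\in\calN_{<N}:\lambda(n)\leq s\}.
\]
The equation $\lambda(n)=s$ has at most one solution unless $s=(p-1)q$, in which case
its solutions are $pq-1$ and $pq$. As $pq\notin\calN$, the sets $\calN^-$ and
$\calN^+$ differ by at most one element, so one of them is $\calN_{<pq+r}$. Let
$\mu^\pm\in\FF$ be the principal minor of $\bar B$ indexed by $\calN^\pm$. By
Proposition~\ref{prop-minor},
\begin{equation}\label{eq-minors}
(\mu^-,\mu^+)\neq(0,0).
\end{equation}

Put $D=\diag(w^{\lambda(n)})_{n\in\calN_{<N}}$. Let $x$ be any irreducible
crystabelline point of slope $\goths$, and let $\ell$ be as in
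Lemma~\ref{lem-eigenvector}. By Proposition~\ref{prop-matrix}, the row vector
$(\ell(b_n))_n$ is nonzero and is an eigenvector of $x(B)D$ with eigenvalue
$\alpha_x$. Hence
\begin{equation}\label{eq-det}
\det\bigl(\alpha_x-x(B)D\bigr)=0.
\end{equation}
Suppose that $\calN^-=\calN^+$. Divide the $n$th column of this matrix by
$w^{\lambda(n)}$ if $n\in\calN^-$, and by $\alpha_x$ otherwise. The result is integral,
and its reduction is block triangular with determinant $\pm\mu^-$. Since
$\mu^-=\mu^+$, this contradicts \eqref{eq-minors} and \eqref{eq-det}. Therefore
$s=\lambda(n)$ for exactly one $n\in\calN_{<N}$. In particular $s$ is an integer, which
proves the finiteness assertion.

Now divide the $n$th column of $w^sZ-BD$ by $w^{\min(s,\lambda(n))}$, and let
$Q(Z)\in S[Z]$ be the determinant of the resulting matrix. Its reduction modulo
$\gothm_S$ is
\[
\pm Z^{k}(\mu^-Z-\mu^+),\qquad k=\#(\calN_{<N}\setminus\calN^+).
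\]
By \eqref{eq-det}, the unit $\alpha_x/w^s$ is a root of $x(Q)$. Together with
\eqref{eq-minors}, this shows that $\mu^-$ and $\mu^+$ are both nonzero, and that
$\alpha_x/w^s$ reduces to the simple root $\mu^+/\mu^-$. By Hensel's lemma, this root
lifts to a simple root $\zeta\in S$ of $Q$, which does not depend on $x$. The uniqueness
in Hensel's lemma over $\calO_{E'}$ gives $\alpha_x=w^sx(\zeta)$. Define
\[
W_\goths:=M/\bigl(M'+(U-w^s\zeta)M\bigr).
\]
The map $\ell$ factors through $W_\goths$, which proves (2). By
Proposition~\ref{prop-matrix}, $W_\goths$ is finite over $S$, and
$W_\goths\otimes_S\Frac S$ is a quotient of the cokernel of $w^s\zeta-BD$ over
$\Frac S$. This cokernel is a line, because $w^s\zeta$ is a simple eigenvalue of $BD$.
This proves (1).
\end{proof}

\section{The structure of the components}
In this section, we prove Theorem~\ref{thm-main} and Corollary~\ref{cor-main}. We
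first show that the image of $\Rps$ in a component is a power series ring in one
variable (Proposition~\ref{prop-image}). We then determine the image of $c$ in that
ring (Proposition~\ref{prop-c}).

Let $\bar\rho$ be $\bar\rho_0$ or $\bar\rho_1$, put
$R=R_{\bar\rho}^{\square,\psi}(\bw,\tau)$, and fix $\gothp\in\Min(R)$. Let $A$ be the
image of $\Rps$ in $R(\gothp)$. By Theorem~\ref{thm-rings}(2), $R(\gothp)$ is a quotient
of
\[
A^\square:=A\otimes_{\Rps}R_{\bar\rho}^{\square,\psi}=
\begin{cases}
A\ps{T_1,T_2,T_3},&\text{if $\bar\rho$ is non-split},\\
A\ps{T_1,\dots,T_4}/(T_1T_2-c),&\text{if $\bar\rho$ is split}.
\end{cases}
\]
The ring $R(\gothp)[1/p]$ is Jacobson, so the images of its closed points form a dense
set of crystabelline points in $\Spec A$.

\subsection{The reducible points}\label{subsec-reducible}
A reducible crystabelline point has the form $\kappa+\kappa'$, where $\kappa$ has
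Hodge--Tate weight $k_1$ and $\kappa'=\psi\cyc\kappa^{-1}$. For some $i,j\in\{1,2\}$,
\begin{equation}\label{eq-kappa}
\kappa\text{ lifts }\bar\chi_i,\qquad\text{and}\qquad
\kappa|_{\ZZ_p^\times}=\cyc^{-k_1}\theta_j .
\end{equation}
Here $j$ determines $i$, because $\bar\chi_1$ and $\bar\chi_2$ differ on inertia. A
character satisfying \eqref{eq-kappa} is given by an arbitrary lift $\kappa(p)$ of
$\bar\chi_i(p)$. So, for each $j$ that occurs, Theorem~\ref{thm-rings}(1) shows that
\eqref{eq-kappa} defines a quotient
\[
A_j\simeq\calO\ps{u}\quad\text{of}\quad\Rps/(c).
\]
Its points in characteristic zero have $v_p(\alpha_j)=k_1$. Their slope is $k_2-k_1$ if
$j=1$, and $0$ if $j=2$.

\begin{proposition}\label{prop-image}
We have $A\simeq\calO\ps{u}$, and $R(\gothp)$ is the quotient of $A^\square$ by a minimal
prime.
\end{proposition}

\begin{proof}
Since $\dim A+3=\dim A^\square\geq\dim R(\gothp)=5$, we have $\dim A\geq2$. Every
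crystabelline point lies in one of the finitely many closed sets $\Spec A_j$ and
$\Supp W_\goths$. As $\Spec A$ is irreducible, it is contained in one of them. In the
first case $A=A_j$, by dimension. In the second case $A\simeq S$, by
Proposition~\ref{prop-rank-one} and Lemma~\ref{lem-rank}. In both cases
$\dim A^\square=5$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop-c}
Assume that $c\neq0$ in $A$.
\begin{enumerate}
\item For $i=1,2$, the quotient $A\ps{T_1,T_2,T_3}$ of $R_{\bar\rho_i}^{\square,\psi}$ is
an irreducible component of $R_{\bar\rho_i}^{\square,\psi}(\bw,\tau)$.
\item We have $c\in\varpi^lA^\times$ for some $l\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $c\neq0$, the irreducible crystabelline points are dense in $\Spec A$. An
irreducible representation is determined by its trace, so every lift of $\bar\rho_i$
above such a point has type $(\bw,\tau,\psi)$. These lifts are dense in
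$\Spec A\ps{T_1,T_2,T_3}$, which is integral of dimension $5$. This proves (1).

Suppose that (2) fails. As $c$ is not a unit, Weierstrass preparation in
$A\simeq\calO\ps{u}$ gives a point $x:A\to\calO_{E'}$ with $x(c)=0$. By (1), $x$ is
crystabelline. It is reducible, so it factors through some $A_j$. Let $i$ be the
corresponding index in \eqref{eq-kappa}.

Consider any lift of $\bar\rho_i$ in characteristic zero whose trace $\kappa+\kappa'$ is
a point of $A_j$. It has a stable line, which reduces to the unique stable line
$\bar\chi_i$ of $\bar\rho_i$. So the lift is an extension of $\kappa'$ by $\kappa$. The
character $\kappa/\kappa'$ is potentially crystalline of weight $k_1-k_2<0$, and it is
not $\cyc$ because $\theta_1\neq\theta_2$. By local duality and the Euler characteristic
formula, $H^1(G_{\QQ_p},\kappa/\kappa')$ is a line. Its subspace $H^1_f$ is also a line,
by \cite[Corollary~3.8.4]{BK}. Hence the lift has type $(\bw,\tau,\psi)$.

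It follows that $A_j\ps{T_1,T_2,T_3}$ is a component of
$R_{\bar\rho_i}^{\square,\psi}(\bw,\tau)$. It differs from the component in (1), since $c$
vanishes on it. The two meet above $x$, contrary to Theorem~\ref{thm-rings}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
By Proposition~\ref{prop-c}, $c$ is either zero or invertible in $A[1/p]$. The closed
points of $\Spec R(\gothp)[1/p]$ are accordingly all reducible or all irreducible. By
Proposition~\ref{prop-image}, it remains to list the components of $A^\square$, where
$A\simeq\calO\ps{u}$.

If $\bar\rho$ is non-split, then $A^\square$ is a power series ring over $\calO$ in four
variables. If $\bar\rho$ is split and $c=0$ in $A$, then
$A^\square=A\ps{T_1,\dots,T_4}/(T_1T_2)$ has two components, and each is such a power
series ring. This proves (1).

If $\bar\rho$ is split and $c\neq0$ in $A$, then after multiplying $T_1$ by a unit we have
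\[
A^\square\simeq\calO\ps{u,T_1,\dots,T_4}/(T_1T_2-\varpi^l),\qquad l\geq1.
\]
This local hypersurface is regular outside the locus $T_1=T_2=\varpi=0$, which has
codimension two. So it is normal, hence a domain, and $R(\gothp)=A^\square$. Its special
fiber $\FF\ps{u,T_1,\dots,T_4}/(T_1T_2)$ has multiplicity two. This proves (2).\qed

\subsection{Proof of Corollary~\ref{cor-main}}
Suppose first that $c=0$ in $A$. Then $A=A_j$ for some $j$. By
\S~\ref{subsec-reducible}, the slope on $R(\gothp)$ is constant, lies in
$\{0,k_2-k_1\}$, and determines $j$. It also determines $\gothp$. Indeed, in the split
case the two components of $A^\square$ meet in characteristic zero, so only one of them is
a component of $R$.

Suppose next that $c\neq0$ in $A$. By \cite[Theorem~2.5.5 and \S~2.7]{Kis}, the eigenvalue
$\alpha_1$ is interpolated by a unit of $R_{\bar\rho_1}^{\square,\psi}(\bw,\tau)[1/p]$. A
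unit of $A\ps{T_1,T_2,T_3}[1/p]$ is a power of $\varpi$ times a unit of
$A\ps{T_1,T_2,T_3}$. By Proposition~\ref{prop-c}, all closed points of $\Spec A[1/p]$ are
therefore irreducible with the same slope $\goths$, and $0<\goths<k_2-k_1$. Thus
$\Spec A\subseteq\Supp W_\goths$. By Lemma~\ref{lem-rank}, $\goths$ determines $A$, and
hence $R(\gothp)=A^\square$.

The formulas for $\#\Min(R)$ now follow from Theorem~\ref{thm-main} and the additivity
$e(R/\varpi)=\sum_\gothp e(R(\gothp)/\varpi)$; see \cite[Lemme~5.1.6]{BM}.\qed

\appendix
\section{Two algebraic lemmas}
Here we prove the lemma on $\GL_2(\FF_p)$ used in Proposition~\ref{prop-minor}, and the
lemma on modules of rank one used in Proposition~\ref{prop-image}.

\subsection{Projective representations of $\GL_2(\FF_p)$}\label{subsec-P}
Let $\sigma$ be a twist of $\Sym^k\FF^2$ with $1\leq k\leq p-4$, and let $P$ be its
projective envelope over $\FF[\GL_2(\FF_p)]$. Put $X_\pm=\gamma^\pm_1-1$. We use the
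following classical facts; see \cite[\S~4]{Pa04} and \cite[\S~3]{BP}.
\begin{itemize}
\item The module $P$ has dimension $2p$. It is free over $\FF[X_+]/(X_+^p)$ and over
$\FF[X_-]/(X_-^p)$.
\item The characters of $\Delta$ on $P/X_-P$ are those of the highest and lowest weight
vectors of $\sigma$. Their ratio is $\omega^{\pm k}\neq1$.
\item The action on $P$ extends to the algebraic group $\GL_2$, with the center acting by
a character. There are three composition factors. Two are twists of $\Sym^k$ that restrict
to $\sigma$. The third is a twist of $\Sym^{p-2-k}\otimes(\Sym^1)^{\mathrm{Fr}}$, where
$\mathrm{Fr}$ denotes the Frobenius twist.
\end{itemize}

\begin{lemma}\label{lem-P}
Let $0\leq r\leq p$, and let $v\in X_-^rP$ be a nonzero eigenvector of $\Delta$ with
$X_+^rv=0$. Then the character of $v$ occurs in $\sigma$.
\end{lemma}

\begin{proof}
We have $X_-^{p-r}v=0$, and freeness gives $v\in X_+^{p-r}P$. Grade $P$ by the weights of
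the diagonal torus of the algebraic group $\SL_2$. The weights lie in $[-k',k']$, where
$k'=2p-2-k$. The operator $X_+$ raises weights by at least $2$, and $X_-$ lowers them by at
least $2$. So the weights occurring in $v$ lie in the interval
\begin{equation}\label{eq-interval}
[-k'+2(p-r),\ k'-2r],
\end{equation}
whose length is $2p-4-2k<2(p-1)$. On the other hand, the center acts by a character, so
the character of $\Delta$ on a weight space determines the weight modulo $2(p-1)$. Hence
$v$ has a single weight $\mu$. If $|\mu|\leq k$, then $\mu$ is a weight of $\Sym^k$, and we
are done.

Suppose that $\mu>k$. The weights $k+2,k+4,\dots,k'$ occur once in $P$. They come from the
subspace $\Sym^{p-2-k}\otimes v_0$ of the third composition factor, where $v_0$ is a highest
weight vector of $(\Sym^1)^{\mathrm{Fr}}$. This subspace is an irreducible
$\mathfrak{sl}_2$-module, since $\mathfrak{sl}_2$ kills $v_0$. As $\mu+2r\leq k'$ by
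\eqref{eq-interval}, the $r$th power of the raising operator of $\mathfrak{sl}_2$ sends $v$
to a nonzero vector. That vector is the component of $X_+^rv$ of weight $\mu+2r$, which
contradicts $X_+^rv=0$. If $\mu<-k$, the same argument with the lowering operator
contradicts $X_-^{p-r}v=0$.
\end{proof}

\begin{lemma}\label{lem-rank}
Let $C$ be a commutative algebra over $S=\calO\ps{u}$, and let $W$ be a $C$-module that is
finite of rank at most one over $S$. Then at most one prime $\gothq\in\Supp W$ satisfies
$\dim C/\gothq\geq2$. For such a prime, $S\to C/\gothq$ is an isomorphism.
\end{lemma}

\begin{proof}
The ring $A=C/\gothq$ is a quotient of an $S$-subalgebra of $\End_S(W)$, so it is finite
over $S$. Since $\dim A\geq2$, the map $S\to A$ is injective, and
$\Frac A=A\otimes_S\Frac S$. The nonzero $\Frac A$-vector space $W\otimes_C\Frac A$ is then
a quotient of $W\otimes_S\Frac S$, which has dimension at most one over $\Frac S$. So the two
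spaces coincide and $\Frac A=\Frac S$. As $S$ is normal, $A=S$. Finally, $\gothq$ is the
annihilator of $W\otimes_S\Frac S$, so it is unique.
\end{proof}

\begin{thebibliography}{LTXZ2}

\bibitem[An]{An} J.~An,
\emph{Irreducible components of crystabelline deformation rings: the wildly ramified case},
arXiv:2610.16225.

\bibitem[BBL]{BBL} C.~Bao, J.~Bergdall, and B.~Levin,
\emph{On the distribution of modular points on deformation spaces}, arXiv:2612.50741.

\bibitem[BB]{BB} L.~Berger and C.~Breuil,
\emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\QQ_p)$},
Ast\'erisque \textbf{330} (2010), 155--211.

\bibitem[BK]{BK} S.~Bloch and K.~Kato,
\emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I,
Birkh\"auser, 1990, 333--400.

\bibitem[BM]{BM} C.~Breuil and A.~M\'ezard,
\emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\ZZ_p)$ et de
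$\Gal(\bar\QQ_p/\QQ_p)$ en $\ell=p$}, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem[BP]{BP} C.~Breuil and V.~Pa\v{s}k\=unas,
\emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$},
Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[Col]{Col} P.~Colmez,
\emph{Repr\'esentations de $\GL_2(\QQ_p)$ et $(\varphi,\Gamma)$-modules},
Ast\'erisque \textbf{330} (2010), 281--509.

\bibitem[HP]{HP} Y.~Hu and V.~Pa\v{s}k\=unas,
\emph{On crystabelline deformation rings of $\Gal(\bar\QQ_p/\QQ_p)$}, with an appendix by
J.~Shotton, Math. Ann. \textbf{373} (2019), 421--487.

\bibitem[HT]{HT} Y.~Hu and F.~Tan,
\emph{The Breuil--M\'ezard conjecture for non-scalar split residual representations},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 1383--1421.

\bibitem[JN]{JN} C.~Johansson and J.~Newton,
\emph{Extended eigenvarieties for overconvergent cohomology},
Algebra Number Theory \textbf{13} (2019), 93--158.

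\bibitem[Kis]{Kis} M.~Kisin,
\emph{Potentially semi-stable deformation rings},
J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[LTXZ1]{LTXZ1} R.~Liu, N.~X.~Truong, L.~Xiao, and B.~Zhao,
\emph{A local analogue of the ghost conjecture of Bergdall--Pollack},
Peking Math. J. \textbf{7} (2024), 247--344.

\bibitem[LTXZ2]{LTXZ2} R.~Liu, N.~X.~Truong, L.~Xiao, and B.~Zhao,
\emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[LWX]{LWX} R.~Liu, D.~Wan, and L.~Xiao,
\emph{The eigencurve over the boundary of weight space},
Duke Math. J. \textbf{166} (2017), 1739--1787.

\bibitem[LT]{LT} J.~Lubin and J.~Tate,
\emph{Formal complex multiplication in local fields},
Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem[Pa04]{Pa04} V.~Pa\v{s}k\=unas,
\emph{Coefficient systems and supersingular representations of $\GL_2(F)$},
M\'em. Soc. Math. Fr. \textbf{99} (2004).

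\bibitem[Pa13]{Pa13} V.~Pa\v{s}k\=unas,
\emph{The image of Colmez's Montreal functor},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013), 1--191.

\bibitem[Pa15]{Pa15} V.~Pa\v{s}k\=unas,
\emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. \textbf{164} (2015), 297--359.

\bibitem[Pa17]{Pa17} V.~Pa\v{s}k\=unas,
\emph{On $2$-adic deformations}, Math. Z. \textbf{286} (2017), 801--819.

\bibitem[Wan]{Wang} L.~Wang,
\emph{The local and global ghost theorems in the non-generic case}, arXiv:2609.16714.

\end{thebibliography}
\end{document}
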